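# Exact Spin-Charge Separation in a Two-Dimensional $t$-$J$ Model of Hole Strings: Magnetism and Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact separation of spin and charge is obtained in two dimensions at finite doping. The model is the square-lattice $t$-$J$ model with a local constraint that joins the holes into fluctuating strings, and with exchange acting across holes. For every doping $0<\delta<1/2$, every $J/t>0$ and every density interaction, the Hamiltonian is the sum of two commuting terms: the undoped Heisenberg antiferromagnet and a honeycomb quantum dimer model. The ground state is a product, and there is no residual coupling. For one finite-range density interaction the charge ground state is explicit. Any finite doping then removes the Néel order and leaves an incommensurate power-law peak with exponent $\eta=(1-\delta)^2/2$, while hidden Néel order survives. The Drude weight is independent of $J$, positive at every doping, and equal to $t\delta/4$ to leading order. No saddle-point approximation is used. The unconstrained $t$-$J$ model is not solved here.

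## I. INTRODUCTION

Doping changes the magnetism and the conduction of a cuprate in different ways. A few percent of holes destroy the Néel order. Strong magnetic peaks nevertheless remain, and in the lanthanum compounds their distance from $(\pi,\pi)$ grows with the hole concentration $\delta$ [1]. The low-frequency optical weight follows $\delta$ rather than the electron density [2]. Anderson proposed that spin and charge move separately in such a system [3].

In one dimension (1D) this proposal has a precise form. Electrons that cannot share a site cannot pass one another, so they can be numbered. Their spins form a Heisenberg chain on the "squeezed" lattice of labels. As $J/t\to0$, the ground state becomes the product of the Heisenberg ground state and a charge wave function [4].

Weng, Sheng and Ting (WST) proposed a two-dimensional (2D) counterpart [5]. Their separation holds at a saddle point of the $t$-$J$ model. Holons and spinons remain coupled by mutual $\pi$ fluxes, and further approximations are needed to obtain magnetic and transport properties. The same fluxes later appeared in the exact phase-string formulation [6], which identifies the coupling but does not remove it. Recent work has sought separation in ladders and in a sign-free variant of the model [7]. Controlled 2D examples of fractionalization are built from gauge-theory or Kitaev-type interactions [8], and the exact resonating-valence-bond states of Ref. [9] belong to the dilute-hole limit.

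The closest earlier idea is due to Zaanen and coworkers. They argued that fluctuating stripes are the 2D form of squeezed space and can hide Néel order [10], and they studied hole strings without their spin environment [11]. Kruis *et al.* asked which microscopic conditions give a squeezed space above one dimension, and left its existence open [12]. Hidden order has since been studied in anisotropic $t$-$J_z$ and $t$-$J$ models and in effective domain-wall theories [13]. To our knowledge, none of these works decouples a charge sector exactly from 2D quantum Heisenberg spins.

The present paper gives such a decoupling. Double occupancy is excluded as usual, and $n^h_{\mathbf r}=1-n_{\mathbf r}$. Let $P$ project onto the configurations that obey two local rules:

* **(R1)** No two holes are neighbors in a row.
* **(R2)** A hole at $(x,y)$ has a partner hole at $(x,y+1)$ or $(x+1,y+1)$, and another at $(x,y-1)$ or $(x-1,y-1)$.

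With $t,J>0$, the Hamiltonian is

$$H=P\,(H_t+H_J+H_J'+U)\,P. \tag{1.1}$$

Writing $E_{\mathbf r\mathbf r'}=\mathbf S_{\mathbf r}\cdot\mathbf S_{\mathbf r'}-n_{\mathbf r}n_{\mathbf r'}/4$, the first two terms are the usual ones,

$$H_t=-t\sum_{\langle\mathbf r\mathbf r'\rangle\sigma}\big(c^\dagger_{\mathbf r\sigma}c_{\mathbf r'\sigma}+\text{H.c.}\big),\qquad H_J=J\sum_{\langle\mathbf r\mathbf r'\rangle}E_{\mathbf r\mathbf r'}. \tag{1.2}$$

The third is an exchange across a hole,

$$H_J'=J\sum_{\mathbf r}\big(n^h_{\mathbf r+\hat x}E_{\mathbf r,\mathbf r+2\hat x}+n^h_{\mathbf r+\hat y}E_{\mathbf r,\mathbf r+\hat y-\hat x}\big). \tag{1.3}$$

Finally, $U$ is an arbitrary real function of the hole positions. At $\delta=0$, Eq. (1.1) is the Heisenberg model.

The main result is that, for $0<\delta<1/2$,

$$H\cong H_c\otimes1+1\otimes H_s,\qquad \Psi_0=\Psi_c\otimes\Phi_0. \tag{1.4}$$

Here $H_c$ is spinless, $H_s$ is the **undoped** square-lattice Heisenberg Hamiltonian, and $\Psi_0$ is the unique ground state. As on a 1D ring, one global condition matches the momenta of the two factors.

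The correlations will be evaluated for the interaction

$$U_0=t\sum_{\mathbf r}n^h_{\mathbf r-\hat y}\,n^h_{\mathbf r+\hat x+\hat y}\,n_{\mathbf r-\hat x}\,n_{\mathbf r+2\hat x}. \tag{1.5}$$

The magnetic weight within a distance of order $1/R$ of a wave vector $\mathbf q$ is measured by

$$I_R(\mathbf q)=R^{-4}\Big\langle\Big|\sum_{1\le x,y\le R}e^{i\mathbf q\cdot\mathbf r}\,\mathbf S_{\mathbf r}\Big|^2\Big\rangle. \tag{1.6}$$

In the thermodynamic limit we find $I_R(\pi,\pi)\to0$ as $R\to\infty$, so there is no Néel order. For large $R$,

$$cR^{-\eta}\le I_R(\pm\mathbf Q)\le c'R^{-\eta},\qquad \mathbf Q=\Big(\pi-\pi\delta,\ \pi+\frac{\pi\delta}{2}\Big),\qquad \eta=\frac{(1-\delta)^2}{2}. \tag{1.7}$$

Here and below $c,c'$ denote positive constants that may depend on $\delta$. The Drude weight along $x$ obeys

$$D>0\quad(0<\delta<1/2),\qquad D=\frac{t\delta}{4}\,[1+O(\delta)]. \tag{1.8}$$

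The gain over Ref. [5] is that the separation is exact and complete. The price is the constraint and the term $H_J'$. The separated charge excitations are also collective string motions, not point-like holons.

Section II derives Eq. (1.4). Section III treats the spin correlations and Sec. IV the transport. Section V gives the conclusions.

## II. EXACT SEPARATION: FORMALISM

### A. Hole strings and the squeezed lattice

The lattice is a cylinder with circumference $L$ along $x$ and rows $y=1,\dots,L_y$. Conditions in (R2) that refer to a missing row are dropped, and the corresponding factors in Eq. (1.5) are set to one.

The constraint is the infinite-strength limit of a two-body density interaction. For two adjacent rows, put $s_{2x}=n^h_{(x,y+1)}$ and $s_{2x+1}=n^h_{(x,y)}$, and consider

$$\sum_j\big(s_j-2s_js_{j+1}+2s_js_{j+2}\big).$$

A run of $\ell$ ones contributes $|\ell-2|$, and a gap of length one contributes 2. A ring consisting only of ones gives a positive value. The sum is therefore nonnegative, and it vanishes exactly when the two rows obey (R1) and (R2).

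The rules match the holes of adjacent rows one to one. Every row thus contains the same number $N_h$ of holes. Define

$$N=L-N_h,\qquad \delta=N_h/L,\qquad \nu=N_h/N=\delta/(1-\delta).$$

We take $0<N_h<N$, with $N\ge4$, and with $N$ and $L_y$ even.

Unroll the cylinder and number the strings from left to right. Their positions obey $x_{k+1}(y)-x_k(y)\ge2$ and $x_k(y+1)-x_k(y)\in\{0,1\}$. Give an electron at $x$, between strings $k$ and $k+1$, the label $m=x-k$. String $k$ then crosses row $y$ on the link between electrons $m_k$ and $m_k+1$, where $m_k=x_k-k$. We call this link $m_k$.

The $m_k(y)$ are nonintersecting paths with steps 0 or 1 on a ring of $N$ links. The electron with label $a=(m,y)$ is at

$$X(m,y)=m+h(m,y),\qquad h(m,y)=\max\{k:m_k(y)<m\}. \tag{2.1}$$

The conditions on the paths are equivalent to $h(m+N,y)=h(m,y)+N_h$ together with

$$h(a+e)-h(a)\in\{0,1\},\qquad e=(1,0),\ (0,-1),\ (1,1). \tag{2.2}$$

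These are the height functions of lozenge tilings, or equivalently of honeycomb dimers.

Let $\Omega$ be the set of arrays $X$, with $X$ and $X+L$ identified. Renumbering the strings acts as the shift $(\tau X)(m,y)=X(m+1,y)$. It generates a free action of $\mathbb Z_N$ on $\Omega$, whose orbits are the allowed hole configurations.

### B. Separation of the Hamiltonian

Assign a spin $\sigma(a)$ to each label, and order the fermion operators by label:

$$|X,\sigma\rangle=\prod_{y=1}^{L_y}\prod_{m=1}^{N}c^\dagger_{(X(m,y),y),\,\sigma(m,y)}|0\rangle. \tag{2.3}$$

Shifting the labels gives $|\tau X,\tau\sigma\rangle=(-1)^{(N-1)L_y}|X,\sigma\rangle=|X,\sigma\rangle$. Hence the map $e_X\otimes e_\sigma\mapsto N^{-1/2}|X,\sigma\rangle$ is unitary from the $\tau$-invariant subspace of $\ell^2(\Omega)\otimes(\mathbb C^2)^{\otimes NL_y}$ onto the physical space.

*Hopping.* A vertical hop makes the hole numbers of the rows unequal and is removed by $P$. Consider an allowed horizontal hop. Every hole of that row that does not move keeps its partners, since these are determined by the adjacent rows alone. The matching is one to one, so the moving hole keeps its partners too.

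The hop therefore changes one $X(a)$ by $\pm1$ and leaves all labels intact. Conversely, every such change that respects Eq. (2.2) is an allowed hop. It replaces one operator in Eq. (2.3) in place, so it produces no sign and does not act on $\sigma$.

*Exchange.* The electrons $(m,y)$ and $(m+1,y)$ are either adjacent or separated by one hole. Their coupling occurs once, in $H_J$ or in the first term of $H_J'$.

For vertical bonds, Eq. (2.2) gives

$$X(m,y+1)-X(m,y)\in\{0,-1\},\qquad X(m+1,y+1)>X(m,y).$$

So the site above electron $(m,y)$ holds either electron $(m,y+1)$ or a hole. In the second case electron $(m,y+1)$ is immediately to the left of that hole. The coupling again occurs once, in $H_J$ or in the second term of $H_J'$. These cases exhaust the nonzero terms of $H_J+H_J'$.

We have thus obtained the first part of Eq. (1.4), with

$$(H_c\Psi)(X)=-t\sum_{X'\sim X}\Psi(X')+U(X)\Psi(X), \tag{2.4}$$

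$$H_s=J\sum_{\langle ab\rangle}\big(\mathbf S_a\cdot\mathbf S_b-\tfrac14\big). \tag{2.5}$$

Here $X'\sim X$ means that the arrays differ by one hop, and $\langle ab\rangle$ runs over the bonds of the $N\times L_y$ square lattice of labels.

### C. Ground state and excitations

*Connectedness.* Any two elements $h,h'$ of $\Omega$ are joined by hops. After adding a multiple of $L$ to $h'$, we may assume $h'\ge h$. If $h'\neq h$, let $\mathcal D$ be the set of sites where $h'-h$ is largest.

Say that $b$ blocks $a$ if raising $h(a)$ would violate Eq. (2.2) on the bond $ab$. Then $h(a)-h(b)$ has its largest allowed value, so $a\in\mathcal D$ implies $b\in\mathcal D$.

The function $\tilde h=h-\nu m+\nu y/2$ is periodic in $m$. The subtracted linear function has increments $\nu,\nu/2,\nu/2$ along the three vectors $e$, all strictly between 0 and 1. It follows that $\tilde h(b)<\tilde h(a)$ whenever $b$ blocks $a$. A site that minimizes $\tilde h$ on $\mathcal D$ is therefore unblocked. Raising $h$ there and repeating leads to $h'$.

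*Ground state.* By the Perron–Frobenius theorem, $H_c$ has a unique ground state $\Psi_c$. It is positive and hence $\tau$-invariant.

By the Marshall–Lieb–Mattis theorem [14], $H_s$ has a unique ground state $\Phi_0$. It is a singlet, and its amplitudes have sign $(-1)^{n}$, where $n$ is the number of down spins on one sublattice. The shift exchanges the sublattices, and the total number $NL_y/2$ of down spins is even. So $\tau\Phi_0=\Phi_0$.

The product $\Psi_c\otimes\Phi_0$ is therefore physical and is the unique ground state. This completes Eq. (1.4).

*Spin excitations.* Let $\Phi$ be any eigenstate of $H_s$, with $\tau$ eigenvalue $e^{i\kappa}$ and $|\kappa|\le\pi$. The function $f=\exp[\pm i\kappa\sum_aX(a)/(LL_y)]$ is well defined on $\Omega$. For one choice of sign, $f\Psi_c\otimes\Phi$ is $\tau$-invariant. Its charge energy exceeds the minimum by

$$t\sum_{\{X\sim X'\}}\Psi_c(X)\Psi_c(X')\,|f(X)-f(X')|^2\le\frac{\pi^2t}{LL_y}. \tag{2.6}$$

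We used that each hop changes the phase of $f$ by at most $\pi/(LL_y)$, and that an array has at most $2NL_y$ neighbors. Every excitation energy of the undoped magnet thus occurs in the doped system, up to this vanishing shift.

*Finite temperature.* If $Z_c$ and $Z_s$ are the partition functions of the two factors, then

$$Z_cZ_s/(3N)\le Z\le Z_cZ_s. \tag{2.7}$$

The upper bound is immediate. For the lower bound, keep only states with an even number of down spins. They form at least a third of each spin multiplet. On them, $\tau$ and $e^{-\beta H_s}$ have nonnegative entries in the Marshall basis. The same is true of $\tau$ and $e^{-\beta H_c}$ on $\ell^2(\Omega)$. Insert the projector $N^{-1}\sum_n\tau^n$ and keep the term $n=0$. The free energies per site therefore add at every temperature.

*Other exchange terms.* Suppose $H_J'$ is omitted. At fixed size, first-order perturbation theory in $J$ still gives a product ground state as $J/t\to0$, just as in 1D. Its spin factor is the ground state of Eq. (2.5) with each bond weighted by the probability, in $\Psi_c$, that its electrons are adjacent.

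In the other direction, $H_s$ may be replaced by any finite-range translation-invariant spin Hamiltonian. The electron Hamiltonian remains of finite range, because nearby labels are identified from nearby holes. The separation and Eq. (2.6) continue to hold. In particular, a magnet with deconfined spinons, such as that of Ref. [15], keeps them at finite doping.

### D. The solvable point

A hole can hop across the bond $(\mathbf r,\mathbf r+\hat x)$ exactly when its partners are at $\mathbf r-\hat y$ and $\mathbf r+\hat x+\hat y$, and both $\mathbf r-\hat x$ and $\mathbf r+2\hat x$ hold electrons. Thus $U_0$ is $t$ times the number of allowed hops.

For $U=U_0$, $H_c$ is $t$ times the graph Laplacian of $\Omega$, and $\Psi_c$ is constant. This is the Rokhsar–Kivelson point of the dimer model [16]. We take $U=U_0$ from now on, and write $\mathbb E$ for the uniform average over $\Omega$.

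## III. SPIN CORRELATIONS AT FINITE DOPING

### A. The correlation function as a convolution

The physical spin is $\mathbf S_{(x,y)}=\sum_m\mathbf 1[X(m,y)=x]\,\mathbf S_{a=(m,y)}$. Each term is a product of a charge operator and a spin operator.

We let $L_y\to\infty$ and then $N\to\infty$ with $N_h/N\to\nu$, averaging over the row of the origin. The limits are taken along any subsequence on which local correlations converge.

The uniform measure is invariant under $X\to X+1$. So $X(0,0)$ is uniform modulo $L$ and independent of the differences $\Delta h(m,y)=h(m,y)-h(0,0)$. This gives

$$G(x,y)\equiv\langle\mathbf S_{\mathbf 0}\cdot\mathbf S_{(x,y)}\rangle=(1-\delta)\sum_m C(m,y)\ \mathrm{Prob}\,[\,m+\Delta h(m,y)=x\,], \tag{3.1}$$

where $C(m,y)$ is the correlation function of the undoped model. The sum is finite, since $|m+\Delta h|\ge|m|-|y|$.

The limiting spin state is translation invariant and minimizes the energy per site, because the boundary energy is negligible. We use one fact about such states, which concerns the positive measure whose Fourier coefficients are $C$:

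*This measure has an atom $\mathcal M^2\ge0.002$ at $(\pi,\pi)$.*

Chadha *et al.* established Néel order by a computer-assisted proof [17]. Mishra and Senthilkumar extended the bound to all translation-invariant energy minimizers [18, Corollary 1.3]. Their symmetry averaging leaves this atom unchanged. We need this fact only for lower bounds.

### B. The charge factor

Define the centered characteristic function

$$\psi_\lambda(m,y)=\mathbb E\,e^{i\lambda[\Delta h(m,y)-\nu m+\nu y/2]}. \tag{3.2}$$

#### 1. Transfer matrix

We use the standard free-fermion description of nonintersecting paths [19]. Let $B$ be the shift $m\to m+1$ on the ring of links. Give the step from link $-1$ to link $0$ the sign $(-1)^{N_h-1}$. The row-to-row transfer matrix is the exterior power $T=\wedge^{N_h}(1+B)$.

This matrix is normal. Its dominant eigenvector is the Fermi sea $|F\rangle$ of momenta $|k|<\pi\nu$, with eigenvalue $\Lambda=\prod_{k\in F}2\cos(k/2)$. All other eigenvalues are smaller in modulus. As $L_y\to\infty$, bulk averages become expectations in $|F\rangle$.

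*Along a row.* The occupied links form a determinantal process with the sine kernel

$$K_\rho(d)=\frac{\sin\pi\rho d}{\pi d}$$

at density $\rho=\nu$. The difference $\Delta h(n,0)$ counts them in $n$ consecutive links.

*Along a column.* The quantity $-\Delta h(0,n)$ counts the steps from link $-1$ to link $0$ in $n$ consecutive transitions. With $a_m$ the path fermions, such a step is selected by replacing $T$ with $a_0^\dagger Ta_{-1}$. Wick's theorem makes these events determinantal. For transitions a distance $d\le0$ apart, the kernel is

$$\int_{-\pi\nu}^{\pi\nu}\frac{dk}{2\pi}\,e^{-ik}(1+e^{-ik})^{d-1}=\Big(2\cos\frac{\pi\nu}{2}\Big)^{d}K_{\nu/2}(d). \tag{3.3}$$

For $d\ge1$ it is minus the integral over the empty momenta. This has the same value, because the integral over the full circle vanishes. The prefactor cancels in every determinant, so the column process is a sine process of density $\nu/2$.

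A sine-process count on $n$ sites has variance at most $n$. Therefore

$$\mathbb E\,\Delta h=\nu m-\nu y/2,\qquad \mathbb E\,|\Delta h-\mathbb E\Delta h|\le|m|^{1/2}+|y|^{1/2}. \tag{3.4}$$

The Fisher–Hartwig theorem [20] states that, for $0<\rho<1$ and $|\lambda|<\pi$,

$$\det\big[1+(e^{i\lambda}-1)K_\rho\big]_{n\times n}=e^{i\lambda\rho n}A(\rho)\,n^{-\lambda^2/2\pi^2}\,[1+o(1)],$$

$$A(\rho)=\Big[G_B\Big(1+\frac{\lambda}{2\pi}\Big)G_B\Big(1-\frac{\lambda}{2\pi}\Big)\Big]^2(2\sin\pi\rho)^{-\lambda^2/2\pi^2}>0,$$

where $G_B$ is the Barnes function. Hence

$$\psi_\lambda(n,0)\sim A(\nu)\,n^{-\lambda^2/2\pi^2},\qquad \psi_\lambda(0,n)\sim A(\nu/2)\,n^{-\lambda^2/2\pi^2}. \tag{3.5}$$

For $\lambda=\pi$, let $p_i\in[0,1]$ be the eigenvalues of the $n\times n$ kernel. Then

$$|\psi_\pi(n,0)|=\prod_i|1-2p_i|\le e^{-2\sum_ip_i(1-p_i)}\to0,$$

because the variance $\sum_ip_i(1-p_i)$ diverges logarithmically.

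#### 2. Spectral representation

Equation (3.5) controls only two directions. A spectral representation supplies the information needed in the plane. Fix $\lambda=\pi(1-\delta)$, so that $\lambda^2/2\pi^2=\eta<1/2$, and write $\psi=\psi_\lambda$.

Let $B_\lambda$ be $B$ with the step $-1\to0$ multiplied by $e^{-i\lambda}$. Set

$$T_\lambda=\wedge^{N_h}(1+B_\lambda),\qquad \Pi_\lambda=\wedge^{N_h}B_\lambda.$$

The twist in $T_\lambda$ counts column crossings. The vector $\Pi_\lambda^m|F\rangle$ is $|F\rangle$ multiplied by $e^{-i\lambda\Delta h(m,0)}$. Thus, for $y\ge0$,

$$\mathbb E\,e^{i\lambda\Delta h(m,y)}=\Lambda^{-y}\langle F|\Pi_\lambda^{-m}T_\lambda^{\,y}|F\rangle.$$

The two operators are normal and commute, and $\Pi_\lambda$ is unitary. The entries of $T_\lambda$ are dominated by those of $T$, so $\|T_\lambda\|\le\Lambda$. Also $T_\lambda=\Pi_\lambda T_\lambda^\dagger$, because $1+B_\lambda=B_\lambda(1+B_\lambda^\dagger)$.

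Take the joint spectral measure of $v=e^{i\lambda\nu}\Pi_\lambda$ and $z=e^{i\lambda\nu/2}T_\lambda/\Lambda$ in $|F\rangle$, and pass to a weak limit. We obtain a probability measure $\mu$ with

$$\psi(m,y)=\int v^{-m}z^{y}\,d\mu\quad(y\ge0),\qquad |v|=1,\quad|z|\le1,\quad z=v\bar z. \tag{3.6}$$

The last relation gives $|1-v|\le4|1-z|$ when $|1-z|\le1/2$. We now show that, for small $s$,

$$cs^{\eta}\le\mu\big(|1-z|\le s\big)\le c's^{\eta}. \tag{3.7}$$

*Upper bound.* By the first relation in Eq. (3.5),

$$\int\Big|R^{-1}\sum_{m=0}^{R-1}v^m\Big|^2d\mu=O(R^{-\eta}).$$

The integrand is bounded below on $|1-v|\le1/R$. This proves the upper bound, which extends to all $s>0$ after enlarging $c'$.

*Lower bound.* Put $f_R(z)=R^{-1}\sum_{n=0}^{R-1}z^n$. By the second relation in Eq. (3.5),

$$\int f_R\,d\mu\sim\frac{A(\nu/2)}{1-\eta}\,R^{-\eta}.$$

We have $|f_R|\le\min\{1,\,2/(R|1-z|)\}$. Divide the region $|1-z|>\gamma/R$ into dyadic shells and apply the upper bound. This region contributes at most

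$$\sum_{j\ge0}\frac{2}{2^j\gamma}\,c'\Big(\frac{2^{j+1}\gamma}{R}\Big)^{\eta}=O(\gamma^{\eta-1})\,R^{-\eta}.$$

For a large fixed $\gamma$ this is less than half of the integral. The remainder is at most $\mu(|1-z|\le\gamma/R)$, which proves the lower bound.

### C. The magnetic peak

Let $\Gamma(u)=\max(1-|u|,0)$. Then

$$I_R(\mathbf q)=R^{-2}\sum_{\mathbf r}\Gamma(x/R)\,\Gamma(y/R)\,e^{i\mathbf q\cdot\mathbf r}G(\mathbf r).$$

Insert Eq. (3.1). Inside $\Gamma$, replace $x=m+\Delta h$ by its mean $\bar x=(1+\nu)m-\nu y/2$. Only $|y|<R$ and $|m|<2R$ contribute, so by Eq. (3.4) the error is $O(R^{-1/2})$. With $W_R(m,y)=\Gamma(\bar x/R)\Gamma(y/R)$,

$$I_R(\mathbf q)=\frac{1-\delta}{R^2}\sum_{m,y}W_R\,C\,e^{i(q_x\bar x+q_yy)}\,\psi_{q_x}+O(R^{-1/2}). \tag{3.8}$$

The same steps apply to the single-row quantity $I_R^{\rm row}(q_x)=R^{-2}\langle|\sum_{x=1}^Re^{iq_xx}\mathbf S_{(x,0)}|^2\rangle$ and give

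$$I_R^{\rm row}(q_x)=\frac{1-\delta}{R}\sum_mW_R(m,0)\,C(m,0)\,e^{iq_x(1+\nu)m}\,\psi_{q_x}(m,0)+O(R^{-1/2}). \tag{3.9}$$

*Loss of Néel order.* The triangle inequality over rows gives $I_R(\mathbf q)\le I_R^{\rm row}(q_x)$. Since $|C|\le3/4$ and $\psi_{q_x}(m,0)\to0$, Eq. (3.9) excludes a Bragg peak at every $\mathbf q$ with $0<|q_x|\le\pi$. This includes $(\pi,\pi)$. At $q_x=Q_x$, Eq. (3.5) gives the upper bound in Eq. (1.7).

*Lower bound at $\mathbf Q$.* At $\mathbf q=\mathbf Q$ the phase in Eq. (3.8) equals $(-1)^{m+y}$. The three functions $W_R$, $\psi$ and $(-1)^{m+y}C-\mathcal M^2$ are positive definite on $\mathbb Z^2$. Their product is positive definite and finitely supported, so its sum is nonnegative. Hence

$$I_R(\mathbf Q)\ge(1-\delta)\,\mathcal M^2R^{-2}\sum_{m,y}W_R\,\psi-O(R^{-1/2}). \tag{3.10}$$

Now use Eq. (3.6), extended to $y<0$ by replacing $z^y$ with $\bar z^{|y|}$. For each $(v,z)$ the integrand is a positive definite function of $(m,y)$, since its Fourier transform in $y$ is a Poisson kernel. Its sum against $W_R$ is therefore nonnegative.

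If $|1-z|\le1/(18R)$, the integrand differs from 1 by at most

$$|m|\,|1-v|+|y|\,|1-z|\le\tfrac12$$

on the support of $W_R$. Its sum against $W_R$ is then at least $\frac12\sum W_R\ge cR^2$. By Eq. (3.7),

$$\sum_{m,y}W_R\,\psi\ge cR^{2-\eta}.$$

Since $\eta<1/2$, the error in Eq. (3.10) is negligible. This proves Eq. (1.7) at $\mathbf Q$. The result at $-\mathbf Q$ follows because $G$ is even.

*Amplitude along a row.* Let $\mathcal M_1^2$ be the Cesàro mean of $(-1)^mC(m,0)$. It is the spectral weight on the line $k_x=\pi$, so $\mathcal M_1^2\ge\mathcal M^2$. Summation by parts in Eq. (3.9), using Eq. (3.5), gives

$$\lim_{R\to\infty}R^{\eta}I_R^{\rm row}(Q_x)=\frac{2(1-\delta)^{2-\eta}}{(1-\eta)(2-\eta)}\,A(\nu)\,\mathcal M_1^2. \tag{3.11}$$

*Hidden order.* Multiply $\mathbf S_{\mathbf 0}\cdot\mathbf S_{(x,0)}$ by $(-1)^x$ and by a factor $-1$ for each hole between the two sites. This inserts $(-1)^m$ in Eq. (3.1). By Eq. (3.4), the average of this string correlation over $0<x\le R$ tends to $(1-\delta)^2\mathcal M_1^2>0$. Hidden Néel order thus persists at every $\delta<1/2$.

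### D. Comparison with earlier results

In 1D, WST write the spin correlation as a spin factor times a holon factor that oscillates and decays as $|x|^{-1/2}$. Equation (3.1) is an exact 2D version of that structure. The exponent $\eta$ tends to the same value $1/2$ as $\delta\to0$, but the spin factor now has long-range order.

Their 2D saddle point gives a commensurate Gaussian peak of width $\propto\sqrt\delta$. The present model gives power-law peaks displaced by an amount $\propto\delta$. A linear displacement is seen in the lanthanum cuprates [1]. The strings here are fully filled and tilted, however, so no quantitative comparison is intended.

## IV. TRANSPORT

### A. Response of the charge sector

An electromagnetic field enters only the hopping and density terms. The ground-state current correlations are therefore those of $H_c$ at all wave vectors and frequencies, and they do not depend on $J$. WST obtained the corresponding relation approximately, at long wavelength and low energy.

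Give each horizontal hop a Peierls phase $\pm\theta$. The Drude weight is $D=E''(0)/(2LL_y)$, where $E(\theta)$ is the ground-state energy [21]. Let $e$ run over the rightward electron hops in $\Omega$, from $e_-$ to $e_+$. The quadratic form of $H_c$ is

$$t\sum_e|e^{i\theta}\Psi(e_+)-\Psi(e_-)|^2.$$

The ground state is nondegenerate, so we may expand $\Psi=1+i\theta f+O(\theta^2)$ and minimize. This gives

$$D=\frac{t}{LL_y|\Omega|}\min_f\sum_e\big[1+f(e_+)-f(e_-)\big]^2. \tag{4.1}$$

This is the variational form of an interface mobility [22].

Let $w$ be the bulk probability that a given electron can hop to the right. Taking $f=0$ gives $D\le t(1-\delta)w$ in the thermodynamic limit. All bounds below apply to every limit point of $D$.

For a lower bound, let $j_e$ be any divergence-free flow on $\Omega$. Then $\sum_ej_e[f(e_+)-f(e_-)]=0$ for every $f$. By the Cauchy–Schwarz inequality, the minimum in Eq. (4.1) is at least

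$$\Big(\sum_ej_e\Big)^2\Big/\sum_ej_e^2. \tag{4.2}$$

### B. A divergence-free flow

We adapt the stationary interlacing dynamics of Borodin and Ferrari and of Toninelli [23] to the cylinder. Let $b_i(y)$ be the vacant links of row $y$, in increasing order. The path rules are equivalent to

$$b_{i-1}(y)<b_i(y+1)\le b_i(y).$$

With all other vacancies fixed, $b_i(y)$ can take any value in $[l_i,r_i]$, where

$$l_i=\max\{b_i(y+1),\ b_{i-1}(y-1)+1\},\qquad r_i=\min\{b_{i+1}(y+1)-1,\ b_i(y-1)\}.$$

Entries from a missing row are omitted. A rightward electron hop is a step $b_i\to b_i+1$. Assign it the flow

$$j_e=\omega_y\,(b_i-l_i+1)(r_i-b_i),$$

with $\omega_y=1/2$ in the two boundary rows and $\omega_y=1$ elsewhere. The outflow minus the inflow at a configuration is

$$\sum_y\omega_y\sum_i(r_i+l_i-2b_i),$$

where $i$ runs over one period.

Put $Y_y=\sum_ib_i(y)$. In an interior row, $r_i+l_{i+1}=b_{i+1}(y+1)+b_i(y-1)$, so the inner sum equals $Y_{y+1}+Y_{y-1}-2Y_y$. In the first row it equals $2(Y_2-Y_1)+N_h$. In the last row it equals $2(Y_{L_y-1}-Y_{L_y})-N_h$. The weighted total is zero, so the flow is divergence-free.

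For a bulk hop, write $p=b_i-l_i\ge0$ and $q=r_i-b_i\ge1$, so that $j_e=(1+p)q\ge1$. These values require $p+q$ specified links to be occupied. By Hadamard's inequality for the row kernel, this has probability at most $\nu^{p+q}$.

Per electron, the mean of $j_e$ is thus at least $w$. The mean of $j_e^2$ is at most $w+g$, where

$$g=\sum_{(p,q)\ne(0,1)}(1+p)^2q^2\nu^{p+q}=\frac{\nu(1+\nu)^2}{(1-\nu)^6}-\nu=O(\nu^2).$$

The boundary rows are negligible as $L_y\to\infty$ at fixed $N$. Equation (4.2) now gives

$$t(1-\delta)\,\frac{w^2}{w+g}\le D\le t(1-\delta)\,w. \tag{4.3}$$

### C. The Drude weight

Electron $(m,y)$ can hop to the right exactly when a path visits links $m-1,m,m$ in rows $y-1,y,y+1$, and link $m-1$ is vacant in row $y$. In terms of the path fermions,

$$w=\Lambda^{-2}\langle F|a_m^\dagger Ta_m\,(1-a^\dagger_{m-1}a_{m-1})\,a_m^\dagger Ta_{m-1}|F\rangle=\|a_m^\dagger a_{m-1}^\dagger\chi\|^2.$$

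Here $\chi=\Lambda^{-1}Ta_{m-1}|F\rangle=\Lambda^{-1}T^\dagger a_m|F\rangle$. The two expressions agree because both remove momentum $k$ from the Fermi sea with amplitude $N^{-1/2}e^{ikm}/(1+e^{ik})$. Hence

$$\|\chi\|^2=\int_{-\pi\nu}^{\pi\nu}\frac{dk}{2\pi}\,\frac1{4\cos^2(k/2)}=\frac{\tan(\pi\nu/2)}{2\pi}.$$

Clearly $w\le\|\chi\|^2$. Keeping only the component in which both created fermions lie outside the Fermi sea gives

$$w\ge\|\chi\|^2\Big[(1-\nu)^2-\frac{\sin^2\pi\nu}{\pi^2}\Big]>0. \tag{4.4}$$

Thus $w=(\nu/4)[1+O(\nu)]$. Since $(1-\delta)\nu=\delta$, Eqs. (4.3) and (4.4) prove Eq. (1.8).

The system is an ideal conductor across the strings, with a weight set by the hole density. It carries no current along $y$.

## V. CONCLUSION

A local 2D electron model has been found in which spin and charge separate exactly at finite doping. The separation holds for all $0<\delta<1/2$, all $J/t>0$ and all density interactions. It extends the 1D squeezed-space factorization to the plane, and realizes microscopically the stripe picture of Refs. [10,12]. At the solvable point, the loss of Néel order, the position and exponent of the magnetic peak, and the small-doping Drude weight follow without uncontrolled approximations.

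Three limitations should be stated.

1. The constraint is essential to the argument. An isolated hole that circles a plaquette permutes three spins [24], so no labeling like Eq. (2.1) exists in the unconstrained model. Whether that model has the deconfined holons of WST is not decided here.
2. Removing a single electron violates the constraint. The model therefore says nothing about an electron Fermi surface.
3. Equations (1.7) and (1.8) are proved only for $U=U_0$. At this point the energy per site is linear in $\delta$, and generic perturbations are expected to change the charge state [25]. The separation in Eq. (1.4) is unaffected by any perturbation of the density interaction.
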